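\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The accelerated expansion of the Universe as a typical quantum cosmological effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider flat quantum cosmological models without cosmological constant in the Bohm-de Broglie interpretation. Pinto-Neto and Santini, with a free massless scalar field, and Demaerel, Maes and Struyve, with dust, found particular trajectories which approximately imitate a cosmological constant at low redshift. Here we determine when a prescribed expansion history can be shared by essentially all trajectories of one wave function. For the scalar field, and for any history on a finite redshift range, we give an explicit solution of the Wheeler-DeWitt equation all of whose trajectories have the prescribed deceleration parameter and dimensionless Hubble diagram, to any desired accuracy. For dust, where a Born probability is available, any history can be followed with probability arbitrarily close to one if flux through the singularity is allowed. With Dirichlet or Neumann conditions at the singularity, we obtain a necessary and sufficient criterion for this to happen in a large universe. It shows that $\Lambda$CDM with $\Omega_m=0.3$ can then be typical back to $z\simeq 11.6$ and no further, and that a typical accelerated epoch can multiply the scale factor by at most $9$.
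\end{abstract}
\maketitle

\section{Introduction}

The Hubble diagram of distant supernovae \cite{SN1,SN2} shows that the cosmic expansion is speeding up. Within classical General Relativity this requires a source with negative pressure, and the $\Lambda$CDM model supplies it through a cosmological constant whose small value is unexplained. Another possibility is that the scale factor does not obey the classical Friedmann equations, even today. The Bohm-de Broglie (BdB) interpretation \cite{bohm,review} makes this possibility precise. The Universe follows a definite trajectory, guided by a solution of the Wheeler-DeWitt equation, and the quantum force acting on it need not vanish at large volume.

Following an early suggestion of Squires \cite{squires}, Pinto-Neto and Santini \cite{PS} studied a flat universe with a free massless scalar field. They showed that a gaussian superposition has trajectories which start classically, accelerate for some time, and become classical again. By adjusting the state and a point on one trajectory, they brought a quartic expansion of the luminosity distance close, for $z<1$, to that of stiff matter with a cosmological constant. They left more realistic matter for future work.

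Demaerel, Maes and Struyve \cite{DMS} treated dust. For a state with flux through the singularity, they found numerically a trajectory which fits $\Lambda$CDM up to $z\approx4$. For a state with a Neumann condition, they found qualitative agreement on a set of initial conditions with Born probability of about $15\%$. These are the closest earlier results. He and Cai \cite{HC}, on the other hand, argued that quantum effects cannot act as dark energy in a large universe. The recent BdB models of Refs.~\cite{basilakos,badal} approach $\Lambda$CDM, but their scalar potentials contain a positive vacuum energy. Acceleration has also been obtained by imposing a final condition on the quantum state \cite{lionas,DM}, which we shall not do.

In Refs.~\cite{PS,DMS} the agreement with $\Lambda$CDM or its stiff analogue is approximate, covers a limited range of redshifts, and depends on choosing the trajectory as well as the state. Can one state guide all, or almost all, of its trajectories along the observed history? Our purpose is to answer this question for both models.

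For the scalar field model of Ref.~\cite{PS} the answer is yes, for every trajectory, to any accuracy and on any finite range of redshifts. For dust it depends on the boundary condition at the singularity. If flux is allowed, every history can be followed with Born probability arbitrarily close to one. If the boundary is reflecting, the histories with this property are exactly those satisfying one explicit inequality, from which we derive sharp limits on the acceleration. The constructions exploit the fact that the overall normalization of the scale factor is unobservable in a flat model. Different trajectories may therefore have very different volumes and the same Hubble diagram.

In Sec.~II we recall the two models. In Sec.~III we describe their bohmian trajectories, define typical histories, and relate gaussian superpositions to classical ensembles. Sec.~IV contains the three main results and the comparison with $\Lambda$CDM. We conclude in Sec.~V.

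\section{Classical and quantum minisuperspace models}

In both models the spatial sections are flat and compact, and the cosmological constant is zero. We write $t$ for cosmic time, $H=\dot a/a$, and $q=-1-d\ln H/d\ln a$ for the deceleration parameter.

\subsection{Scalar field}

In the units of Ref.~\cite{PS}, with $\alpha=\ln a$ and lapse $N$, the Hamiltonian is
\begin{equation}
{\cal H}=\frac{N}{2e^{3\alpha}}\left(-p_\alpha^2+p_\phi^2\right).
\end{equation}
The expanding classical solutions have $H\propto a^{-3}$ and $q=2$. In the variables $u=\alpha-\phi$ and $v=\alpha+\phi$, the Wheeler-DeWitt equation is
\begin{equation}\label{wdw}
\partial_u\partial_v\Psi=0 .
\end{equation}
Any sum of a function of $u$ and a function of $v$ solves it.

\subsection{Dust}

For Brown-Kucha\v r dust \cite{BK}, the matter variable is a clock which measures cosmic time. Let $t$ be given in a unit $t_*$ of the order of the Hubble time, and define $x\propto a^{3/2}$ by
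\begin{equation}
x^2=\frac{V_{\rm phys}}{3\pi l_P^2\,c\,t_*},
\end{equation}
where $V_{\rm phys}$ is the spatial volume and $l_P$ the Planck length. A universe at least as large as the visible one has $x^2\gtrsim10^{120}$. The classical solutions are the straight lines $\ell(t)=X+Pt$, and the Wheeler-DeWitt equation becomes \cite{maeda,DMS}
\begin{equation}\label{sch}
i\partial_t\psi=-\tfrac12\partial_x^2\psi .
\end{equation}

We consider both treatments of $x=0$ used in Ref.~\cite{DMS}. With an \emph{open} boundary, $\psi$ is normalized on the whole line and only $x>0$ describes a universe. A trajectory which enters this region has a big bang. With a \emph{reflecting} boundary, $\psi$ is normalized on $x>0$ and obeys a Dirichlet or a Neumann condition. It is then the restriction of an odd or an even solution on the line.

\section{The Bohm-de Broglie interpretation of the quantum models}

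\subsection{Trajectories and probabilities}

Let $S$ be the phase of the wave function. For the scalar field, with $N=1$, the guidance equations are $\dot\alpha=-e^{-3\alpha}\partial_\alpha S$ and $\dot\phi=e^{-3\alpha}\partial_\phi S$, that is,
\begin{equation}\label{guid}
\dot u=-2e^{-3\alpha}\partial_vS,\qquad \dot v=-2e^{-3\alpha}\partial_uS .
\end{equation}
This model has no natural probability measure. We shall not need one, because our result holds for every trajectory.

For dust, the guidance equation is $\dot x=\partial_xS$. Let $F_t(x)$ be the integral of $|\psi|^2$ to the left of $x$. By the continuity equation, $F_t$ is constant along trajectories. They are therefore the quantiles \cite{brandt,DMS}
\begin{equation}\label{quant}
x_r(t)=\inf\{x:F_t(x)\ge r\},\qquad 0<r<1,
\end{equation}
and the Born rule says that $r$ is uniformly distributed. We take Eq.~(\ref{quant}) as the definition of the trajectories when $\psi$ is merely square integrable.

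Consider a prescribed history $a(t)$ on $I=[t_1,t_2]$, and suppose that $h=\frac32\ln a$ is twice continuously differentiable. We call it \emph{typical} if, for every $\delta>0$ and $R>0$, there is a normalized state for which, with probability at least $1-\delta$,
\begin{equation}\label{typ}
x_r(t)\ge R,\qquad
\left|\ln\frac{x_r(t)}{x_r(t_2)}-h(t)+h(t_2)\right|\le\delta
\qquad\text{for all }t\in I .
\end{equation}
The first condition says that the universe is large. The second says that it has the prescribed expansion. Indeed, light emitted at $t$ and received at $t_2$ has $1+z=a(t_2)/a(t)$ and $d_L=(1+z)\,a(t_2)\int_t^{t_2}dt'/a(t')$. Both are then correct up to factors $e^{O(\delta)}$, with $d_L$ in absolute units.

\subsection{Gaussian superpositions}

The constructions for dust use the following extension of the large volume limit of Ref.~\cite{DMS}. Let $\ell(t)=X+Pt$ be a random classical solution. Let $\ell_r(t)$ be the $r$-quantile of $\ell(t)$ in the open case, and of $|\ell(t)|$ in the reflecting case. We claim that, for every $\eta>0$ and all large enough $R$, some finite superposition of gaussians satisfies
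\begin{equation}\label{transfer}
\ell_{r-\eta}(t)-\eta\le\frac{x_r(t)}{R}\le\ell_{r+\eta}(t)+\eta,
\qquad t\in I,\quad \eta<r<1-\eta .
\end{equation}

To see this, approximate $\ell$ by a random line taking finitely many values $X_j+P_jt$ with probabilities $m_j$. We can arrange that the error on $I$ is below $\eta/2$ except with probability $\eta/2$, and that the $|P_j|$ are distinct and nonzero. Let $g(x,t)$ be the solution of Eq.~(\ref{sch}) with initial value $\pi^{-1/4}e^{-x^2/2}$, and take
\begin{equation}\label{gauss}
\psi=\sum_j\sqrt{m_j}\;e^{i(RP_jx-R^2P_j^2t/2)}\,g\big(x-R(X_j+P_jt),t\big).
\end{equation}
In the reflecting case use $\psi(x,t)\pm\psi(-x,t)$ on $x>0$, which adds packets with slopes $-P_j$.

After one integration by parts, the integral over any half-line of the cross term between packets $i$ and $j$ is bounded by $4\|\partial_xg\|_2/(R|P_i-P_j|)$. This is $O(1/R)$ uniformly in $t$ and in the endpoint, since $\|\partial_xg\|_2$ is conserved. In particular the norm of $\psi$ tends to one, and we normalize it. Moreover, the mass of each packet farther than $R\eta/2$ from its center tends to zero uniformly on $I$. If $G_t$ is the classical distribution function, we obtain for large $R$
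\begin{equation}
G_t(y-\eta)-\eta\le F_t(Ry)\le G_t(y+\eta)+\eta
\end{equation}
for all $y$ and all $t\in I$. Inverting these inequalities gives Eq.~(\ref{transfer}).

\section{The accelerated expansion}

\subsection{Scalar field: one history for all trajectories}

Let $E(\xi)>0$ be any smooth prescription for $H/H_0$ as a function of $\xi=-\ln(1+z)$, with $E(0)=1$. It is given on a finite interval, which may include part of the future. Fix $K>0$, and extend $E$ smoothly to all $\xi$ so that
\begin{equation}
k(\xi)=Ke^{3\xi}E(\xi)
\end{equation}
is constant for large negative $\xi$ and for large positive $\xi$. The extended history thus begins and ends as a classical solution. Its deceleration parameter is $q_E=-1-E'/E$.

Choose $0<\varepsilon<\min\{\frac12,\min k\}$. Define $\xi(v)$ and $w(v)$ by
\begin{equation}\label{xi}
v=\varepsilon\int_0^{\xi}\frac{d\xi'}{k(\xi')},\qquad w(v)=2\xi(v)-v,
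\end{equation}
and consider
\begin{equation}\label{psi}
\Psi=e^{-\varepsilon u}-i\,e^{\varepsilon w(v)} .
\end{equation}
This is a smooth solution of Eq.~(\ref{wdw}) without nodes. We will show the following.

\emph{Every trajectory of the wave function (\ref{psi}) expands from a big bang to infinite size. Each one has a constant $\alpha_*$ such that, at all times,}
\begin{equation}\label{resA}
|q-q_E(\alpha-\alpha_*)|\le4\varepsilon .
\end{equation}

The phase is $S=-\arctan e^{s}$, with $s=\varepsilon(u+w)$. Eqs.~(\ref{guid}) become
\begin{equation}
\dot u=\frac{\varepsilon\,w'(v)}{e^{3\alpha}\cosh s},\qquad
\dot v=\frac{\varepsilon}{e^{3\alpha}\cosh s}.
\end{equation}
Hence $u-w(v)$ is a constant of motion, which we call $2\alpha_*$. The trajectories are the curves $u=w(v)+2\alpha_*$, and they fill the plane. Along each of them
\begin{equation}
\alpha=\tfrac12(u+v)=\alpha_*+\xi(v),
\end{equation}
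so that $\alpha$ takes all real values. Since $H=\xi'(v)\,\dot v$, Eq.~(\ref{xi}) gives
\begin{equation}\label{H}
H=\frac{Ke^{-3\alpha_*}}{\cosh s}\,E(\alpha-\alpha_*),\qquad
s=2\varepsilon\,(2\xi-v+\alpha_*).
\end{equation}
Differentiating, we obtain the exact expression
\begin{equation}
q=q_E(\xi)+2\varepsilon\left(2-\frac{\varepsilon}{k(\xi)}\right)\tanh s ,
\end{equation}
which proves Eq.~(\ref{resA}). Finally, $dt=e^{3\alpha}\cosh s\,d\alpha/k$ and $|ds/d\alpha|<2$. The time elapsed since $\alpha=-\infty$ is therefore finite, while $\alpha=+\infty$ is reached only after infinite time. This completes the proof.

Let the present epoch be $\alpha=\alpha_*$. Integrating Eq.~(\ref{resA}), we find that $H/H_0$ lies within a factor $(1+z)^{\pm4\varepsilon}$ of $E$. The same then holds for $H_0d_L=(1+z)\int_0^zH_0\,dz'/H$, which is the quantity compared with a cosmological constant in Ref.~\cite{PS}.

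For example, take for $E$ the $\Lambda$CDM history, with dust and radiation, and $\varepsilon=10^{-6}$. Then every trajectory has the $\Lambda$CDM curve $H_0d_L(z)$ to within $3\times10^{-5}$ for all $z\le1100$. It accelerates whenever $q_E<-4\varepsilon$. The choice of trajectory only sets the scale
\begin{equation}
H_0=\frac{Ke^{-3\alpha_*}}{\cosh(2\varepsilon\alpha_*)},
\end{equation}
which takes each positive value once. The large number $e^{3\alpha}H\simeq10^{120}$ required in Ref.~\cite{PS} is accommodated by the choice of $K$.

The quantum potential is
\begin{equation}
Q=2\,\partial_uS\,\partial_vS=\frac{\varepsilon(2k-\varepsilon)}{2\cosh^2s}.
\end{equation}
It is tiny compared with $p_\alpha^2=k^2/\cosh^2s$, but it varies over a tiny range of $v$. The acceleration is caused by its gradient.

The growth of $\Psi$ at infinity can be removed. Multiply its two terms by smooth cutoffs in $u$ and in $v$, respectively. The result solves Eq.~(\ref{wdw}), has compact support at each $\alpha$, and has the same trajectories inside a square as large as we wish.

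\subsection{Dust with an open boundary}

We now turn to Born probabilities, and show the following.

\emph{With an open boundary, every history is typical.}

Choose the origin of time so that $t_1>0$, and put $f(t)=h(t)-\ln t$. This function measures the departure from the classical solution $x\propto t$. Split its derivative into positive and negative parts, $f'=f'_+-f'_-$, and define
\begin{equation}
A_\pm=\int_If'_\pm\,dt,\qquad A=A_++A_-,\qquad Z=L+A,
\end{equation}
where $L>A$. For a large number $W$, consider the classical ensemble
\begin{equation}
\begin{array}{lll}
\ell(t)=e^\sigma t, & 0\le\sigma\le L, & \text{with weight } d\sigma/Z,\\[2pt]
\ell(t)=\pm W(t-\tau),\quad & \tau\in I, & \text{with weight } f'_\pm(\tau)\,d\tau/Z .
\end{array}
\end{equation}
The first family consists of dust universes of many sizes. The second carries little weight, and its members cross the whole first family near the time $\tau$.

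Let $0\le y\le L$. The line $W(t-\tau)$ lies below $te^y$ when $\tau\ge t-te^y/W$, and the line $-W(t-\tau)$ does so when $\tau\le t+te^y/W$. As $f'$ is bounded,
\begin{align}
Z\,{\rm Prob}\big(\ell(t)\le te^y\big)
&=y+\int_t^{t_2}f'_+\,d\tau+\int_{t_1}^tf'_-\,d\tau+O(1/W)\nonumber\\
&=y+A_+-f(t)+f(t_1)+O(1/W),
\end{align}
uniformly in $t$ and $y$. Since $-A_-\le f(t)-f(t_1)\le A_+$, we can solve for $y\in(0,L)$ whenever $r$ lies in a fixed closed subinterval of $(A/Z,L/Z)$ and $W$ is large. This gives
\begin{equation}
\ln\ell_r(t)=h(t)+Zr-A_+-f(t_1)+O(1/W),\qquad \ell_r(t)\ge t_1 .
\end{equation}

Now apply Eq.~(\ref{transfer}). It yields
\begin{equation}
\ln x_r(t)=\ln R+\ln\ell_r(t)+O(Z\eta+\eta/t_1+1/W).
\end{equation}
Taking $W$ large, then $\eta$ small, and then $R$ large, we satisfy the conditions (\ref{typ}) on a set of labels whose probability is as close as we wish to
\begin{equation}\label{prob}
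\frac{L-A}{L+A}.
\end{equation}
This tends to one as $L\to\infty$, which proves the statement.

Only the boundedness of $f'$ was used. We may therefore continue $f$ by constants to a larger compact interval of positive times. Almost all the probability is then carried by universes which expand classically, follow the prescribed history, and expand classically again. This is the scenario proposed in Ref.~\cite{PS}.

\subsection{Dust with a reflecting boundary}

With a reflecting boundary, a fast solution which crosses the ensemble upwards must have crossed it downwards just before. The previous construction then fails, and not every history is typical. To state the criterion, write
\begin{equation}
t=\frac{t_1+t_2}{2}+\frac{t_2-t_1}{2}\cos\vartheta,\qquad
h=\sum_{n\ge0}c_n\cos n\vartheta,\qquad
{\cal D}h=\sum_{n\ge1}nc_n\cos n\vartheta .
\end{equation}
The last series converges absolutely because $h$ is $C^2$. We will show the following.

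\emph{With a Dirichlet or a Neumann boundary, a history is typical if and only if}
\begin{equation}\label{crit}
{\cal D}h(\vartheta)\le1\qquad\text{for all }0\le\vartheta\le\pi .
\end{equation}

We need one expansion, which is standard in logarithmic potential theory \cite{ST}. For a real or complex $\tau$, write $(2\tau-t_1-t_2)/(t_2-t_1)=\frac12(\rho+\rho^{-1})$ with $|\rho|\le1$. Then $|t-\tau|$ is proportional to $|1-\rho e^{i\vartheta}|\,|1-\rho e^{-i\vartheta}|$, and
\begin{equation}\label{log}
\ln|t-\tau|={\rm const}-2\sum_{n\ge1}\frac{{\rm Re}\,\rho^n}{n}\cos n\vartheta
\end{equation}
in the mean square sense. We denote the average over $\vartheta\in[0,\pi]$ by $\langle\cdot\rangle$.

\subsubsection{The condition is sufficient}

If Eq.~(\ref{crit}) holds, then
\begin{equation}
d\mu=\frac1\pi\big[1-{\cal D}h(\vartheta')\big]d\vartheta'
\end{equation}
is a probability measure on the times $\tau=t(\vartheta')\in I$. It has a bounded density in $\vartheta'$, and $\int\cos n\vartheta'\,d\mu=-nc_n/2$ for $n\ge1$. Put $D=|t-\tau|/(t_2-t_1)\le1$. Eq.~(\ref{log}) with $\rho=e^{i\vartheta'}$ gives
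\begin{equation}\label{pot}
U(t)\equiv\int\ln D\,d\mu=h(t)+{\rm const}.
\end{equation}
This holds at every $t\in I$, since both sides are continuous. Thus the history is the logarithmic potential of a distribution of bounce times.

Given $\delta'>0$, the boundedness of the density lets us choose $b>0$ such that $\int\max(\ln D,-b)\,d\mu\le U+\delta'$ throughout $I$. Consider the ensemble
\begin{equation}
\ell(t)=e^\sigma\,\frac{t-\tau}{t_2-t_1},
\end{equation}
with $\tau$ distributed according to $\mu$, and $\sigma$ independent and uniform on $[0,L]$. For $0\le y\le L-b$,
\begin{equation}
L\,{\rm Prob}\big(|\ell(t)|\le e^y\big)=\int\min(y-\ln D,L)\,d\mu
=y-\int\max(\ln D,y-L)\,d\mu .
\end{equation}
This lies between $y-U-\delta'$ and $y-U$. Consequently
\begin{equation}
Lr+U(t)\le\ln\ell_r(t)\le Lr+U(t)+\delta',\qquad \ell_r(t)\ge1,
\end{equation}
whenever $C\le Lr\le L-C$, where $C=1+b+\delta'+\max|U|$ does not depend on $L$. These labels have probability $1-2C/L$. Take $\delta'$ small and $L$ large, and apply Eq.~(\ref{transfer}) with $\eta$ small and $R$ large. The conditions (\ref{typ}) follow.

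\subsubsection{The condition is necessary}

Here we must treat arbitrary states, with no semiclassical assumption. Suppose that $h$ is typical, and let $\psi_j$ satisfy the definition with $\delta=1/j$ and $R=j$. Extend $\psi_j$ to a normalized odd or even solution on the line. Let $\tilde x_t$ be a random variable with density $|\psi_j(\cdot,t)|^2$, so that $|\tilde x_t|$ has the same distribution as $x_r(t)$.

The Husimi function \cite{husimi} of $\psi_j$ at $t=0$ is a probability density for $(X,P)$. Its characteristic function is the expectation value of $e^{i(\lambda\hat x+\lambda'\hat p)}$ multiplied by $e^{-(\lambda^2+\lambda'^2)/4}$. Set $\lambda'=\lambda t$ and use $\hat x(t)=\hat x+\hat pt$. We find that the random line $\ell(t)=X+Pt$ has, at each time, the distribution of $\tilde x_t+\nu_t$. Here $\nu_t$ is an independent centered gaussian of variance $(1+t^2)/2$.

We would like to compare the averages of $\ln|\ell|$ and $\ln x_r$, but rare trajectories could dominate them. To control this, define
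\begin{equation}
\Gamma(x)=\min\{\max(\ln|x|,0),B_j\}.
\end{equation}
Choose $B_j$ so large that $|\ell(t)|$ and $x_r(t)$ exceed $e^{B_j}$ with probability less than $1/j$, when $\vartheta$ is also chosen uniformly at random. The slope of $\Gamma$ is at most $1$ in absolute value, and at most $2/j$ for $|x|\ge j/2$. Since $|\tilde x_t|\ge j$ with probability at least $1-1/j$,
\begin{equation}\label{small}
{\mathbb E}\big[\Gamma(\tilde x_t+\nu_t)-\Gamma(\tilde x_t)\big]^2\to0
\qquad(j\to\infty),
\end{equation}
uniformly on $I$.

For two times $t=t(\vartheta)$ and $t'=t(\vartheta')$, consider
\begin{equation}
\Delta_1=\ln\left|\frac{\ell(t)}{\ell(t')}\right|,\quad
\Delta_2=\Gamma(\ell(t))-\Gamma(\ell(t')),\quad
\Delta_3=\Gamma(x_r(t))-\Gamma(x_r(t')).
\end{equation}
Unless the times are fixed, measures and norms below refer to the probability together with the uniform distribution of $\vartheta$ and $\vartheta'$. We compare these three quantities in turn.

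(i) By Eq.~(\ref{log}) and Parseval's identity, $\Delta_1$ is bounded in $L^2$ by an absolute constant. Also $|\Delta_2|\le|\Delta_1|$, and $\Delta_2=\Delta_1$ outside a set whose measure tends to zero. The Cauchy-Schwarz inequality gives $\Delta_1-\Delta_2\to0$ in $L^1$.

(ii) At fixed $t$ and $t'$, the means of $\Delta_2$ and $\Delta_3$ depend only on the one-time distributions. By Eq.~(\ref{small}), their difference tends to zero uniformly.

(iii) The $L^2$ distance between the quantile functions of two real random variables is at most the $L^2$ distance between the variables themselves \cite{villani}. Now $r\mapsto\Gamma(x_r(t))$ is the quantile function of $\Gamma(\tilde x_t)$. By Eq.~(\ref{small}), it is uniformly close in $L^2$ to that of $\Gamma(\ell(t))$. Hence $\|\Delta_3\|_2\le\|\Delta_2\|_2+o(1)$, so that $\Delta_3$ is bounded in $L^2$. By Eq.~(\ref{typ}), $\Delta_3$ tends to $h(t)-h(t')$ in measure. It therefore does so in $L^1$.

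Let $\chi=\sum\chi_n\cos n\vartheta$ be a nonnegative cosine polynomial. Since $\langle{\cal D}\chi\rangle=0$, the three steps give
\begin{equation}\label{lim}
\langle h\,{\cal D}\chi\rangle=\lim_{j\to\infty}{\mathbb E}\,\big\langle\ln|\ell|\;{\cal D}\chi\big\rangle .
\end{equation}
For each individual line, Eq.~(\ref{log}) with $\tau=-X/P$ gives
\begin{equation}\label{line}
\big\langle\ln|\ell|\;{\cal D}\chi\big\rangle=-\sum_{n\ge1}\chi_n{\rm Re}\,\rho^n\le\chi_0 .
\end{equation}
The inequality holds because $\sum_{n\ge0}\chi_n{\rm Re}\,\rho^n$ is the harmonic extension of $\chi$ to the unit disk, and so is nonnegative. From Eqs.~(\ref{lim}) and (\ref{line}), and the symmetry of ${\cal D}$, we get $\langle\chi\,(1-{\cal D}h)\rangle\ge0$ for all such $\chi$. As ${\cal D}h$ is continuous, Eq.~(\ref{crit}) follows.

\subsection{Comparison with a cosmological constant}

The flat $\Lambda$CDM history, without radiation, is
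\begin{equation}
h=\ln\sinh\kappa t,\qquad
\kappa=\tfrac32H_0\sqrt{\Omega_\Lambda},\qquad
\sinh^2\kappa t_0=\frac{\Omega_\Lambda}{\Omega_m}.
\end{equation}
We take $t_2=t_0$, the present time, and $\Omega_m=0.3$, for which $\kappa t_0\simeq1.2099$.

\subsubsection{Open boundary}

The function $f=\ln(\sinh\kappa t/t)$ is increasing, so all the packets in the state (\ref{gauss}) can be taken to be expanding. Moreover,
\begin{equation}
A<\ln\frac{\sinh\kappa t_0}{\kappa t_0}<0.234
\end{equation}
for every $t_1>0$. By Eq.~(\ref{prob}), the choice $L=10$ already gives probability above $95\%$ for following $\Lambda$CDM, to any prescribed accuracy, from recombination until today.

\subsubsection{Reflecting boundary}

At $\vartheta=0$, the condition (\ref{crit}) becomes
\begin{equation}\label{end}
{\cal I}\equiv{\cal D}h(0)=\frac{3}{2\pi}\int_{t_1}^{t_2}H(t)\sqrt{\frac{t-t_1}{t_2-t}}\;dt\le1 .
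\end{equation}
The integral formula follows term by term from $\int_0^\pi\sin n\vartheta\cot(\vartheta/2)\,d\vartheta=\pi$. Integrals of this kind determine the endpoints of equilibrium measures in potential theory \cite{ST}.

For $\Lambda$CDM, this single inequality is also sufficient. Consider a point $\tau$ with ${\rm Re}\,\tau<t_1$. Put $\zeta=(t_1+t_2-2\tau)/(t_2-t_1)$, so that ${\rm Re}\,\zeta>1$. Summing the series obtained from Eq.~(\ref{log}), we get
\begin{equation}\label{one}
{\cal D}\ln|t-\tau|=1-{\rm Re}\,\frac{\sqrt{\zeta^2-1}}{\zeta+\cos\vartheta},
\end{equation}
with $\sqrt{\zeta^2-1}\sim\zeta$ at infinity. The value at $\vartheta=0$ exceeds the value at $\vartheta$ by
\begin{equation}
(1-\cos\vartheta)\,{\rm Re}\left[\sqrt{\frac{\zeta-1}{\zeta+1}}\;\frac{1}{\zeta+\cos\vartheta}\right].
\end{equation}
This is nonnegative. For ${\rm Im}\,\zeta\ge0$, the square root has argument in $[0,\pi/4]$ and $\zeta+\cos\vartheta$ has argument in $[0,\pi/2)$. The other case follows by conjugation.

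By the product formula for $\sinh$, the function $h$ is a sum of terms $\ln|t-i\pi m/\kappa|+{\rm const}$ over the integers $m$. With $m$ and $-m$ paired, the sum converges in $C^2(I)$. Hence ${\cal D}h$ is largest at $\vartheta=0$, as claimed.

Eq.~(\ref{one}) also shows that the term $\ln t$ contributes $1-\sqrt{t_1/t_2}$ to ${\cal I}$. With $s_i=\kappa t_i$, we conclude that \emph{$\Lambda$CDM is typical on $[t_1,t_2]$ if and only if}
\begin{equation}\label{lcdm}
\sqrt{\frac{s_1}{s_2}}\ge J\equiv\frac1\pi\int_{s_1}^{s_2}\left(\coth s-\frac1s\right)\sqrt{\frac{s-s_1}{s_2-s}}\;ds .
\end{equation}
The left side increases with $s_1$ and the right side decreases. There is therefore a unique largest redshift $z_{\max}$, with $(1+z)^{3/2}=\sinh s_2/\sinh s_1$.

To locate it, we use
\begin{equation}
\frac s3-\frac{s^3}{45}\le\coth s-\frac1s\le\frac s3-\frac{s^3}{45}+\frac{2s^5}{945},
\qquad
\frac1\pi\int_0^1\frac{y^{n+1/2}}{\sqrt{1-y}}\,dy=\frac{1}{4^{n+1}}\binom{2n+2}{n+1}.
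\end{equation}
They give $0.166<J<0.169$ for $0.032\le s_1\le0.037$. At $z=11$ we have $s_1\simeq0.0367$, and the left side of Eq.~(\ref{lcdm}) is $0.174$. At $z=12$ we have $s_1\simeq0.0326$, and it is $0.164$. Thus $11<z_{\max}<12$. One more term of the series gives $J\simeq0.168$, and
\begin{equation}
z_{\max}\simeq11.6 .
\end{equation}

This range contains the whole observed supernova Hubble diagram, but it stops well short of recombination. For any larger range there is a $\delta>0$ such that, for all sufficiently large $R$, no state satisfies Eq.~(\ref{typ}) with probability $1-\delta$.

\subsubsection{Duration of the acceleration}

The criterion also limits any accelerated epoch, whatever its form. \emph{With a reflecting boundary, a typical history with $\ddot a\ge0$ on $[t_1,t_2]$ satisfies}
\begin{equation}\label{nine}
\frac{a(t_2)}{a(t_1)}\le9,
\end{equation}
\emph{and the constant cannot be lowered.}

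We may assume $a(t_2)>a(t_1)$. Integrating Eq.~(\ref{end}) by parts, we find
\begin{equation}
{\cal I}=\frac1\pi\int_{t_1}^{t_2}\big[h(t_2)-h(t)\big]\,\frac{d}{dt}\sqrt{\frac{t-t_1}{t_2-t}}\;dt,
\end{equation}
where the derivative is positive. A convex $a(t)$ lies below its chord, so ${\cal I}$ is at least its value for that chord. By Eq.~(\ref{one}), this value is $\frac32\big[1-\sqrt{a(t_1)/a(t_2)}\big]$. The condition ${\cal I}\le1$ then gives Eq.~(\ref{nine}).

For $a\propto t^p$ with $p>1$, the function ${\cal D}h$ is again largest at $\vartheta=0$. This history is therefore typical exactly when
\begin{equation}
\frac{a(t_2)}{a(t_1)}\le\left(1-\frac{2}{3p}\right)^{-2p},
\end{equation}
and the right side tends to $9$ as $p\to1$. Similarly, de Sitter expansion has ${\cal D}h=\frac34H(t_2-t_1)\cos\vartheta$. It is typical for up to $4/3$ e-folds and no longer.

\section{Conclusion}

We have shown that a quantum cosmological origin of the acceleration does not require a specially chosen trajectory. In the model of Pinto-Neto and Santini, the state (\ref{psi}) gives all its trajectories the dimensionless Hubble diagram of $\Lambda$CDM, or of any other smooth expanding history, with an error as small as desired on any finite range of redshifts. In the dust model with flux through the singularity, finite gaussian superpositions reproduce any history with Born probability arbitrarily close to one.

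With a reflecting boundary, the typical histories are exactly those obeying Eq.~(\ref{crit}). They include $\Lambda$CDM back to $z\simeq11.6$ but not beyond, and their accelerated epochs enlarge the Universe by at most a factor $9$. The condition imposed at the singularity thus decides which late time histories can be made probable.

Our wave functions are built from the history they reproduce, and we have given no principle which selects them. The results concern the homogeneous geometry only, and do not address perturbations or decoherence. For dust they control the scale factor, the redshifts and the distances. The instantaneous Hubble rate may oscillate rapidly because of interference, which does not happen for the state (\ref{psi}).

In the reflecting case we compared all trajectories on the same interval of dust time, and we considered only the Dirichlet and Neumann conditions. It remains to relax these two restrictions, and to compute the largest probability with which a history violating Eq.~(\ref{crit}) can be followed.

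\end{document}
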